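\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\dd}{{\rm d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{NNLO real corrections to $gg\to HH$ with exact top quark mass
dependence from the large-$m_t$ expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the large-$m_t$ expansion of the NNLO real corrections to Higgs
boson pair production determines their exact $m_t$ dependence at all partonic
energies, provided the powers of $m_t$ from the two sides of the cut are kept
apart. The exact result is the limit of explicit linear combinations of the
expansion coefficients up to order $N$, and the error can be made to fall
faster than any given power of $1/N$. For the contribution with three top quark
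loops and for the double-real corrections we also prove that the ordinary
expansion converges for all $s<4m_t^2$.
\end{abstract}

\section{\label{sec::intro}Introduction}

Higgs boson pair production gives direct access to the trilinear coupling of
the Higgs boson. Its dominant channel, $gg\to HH$, is mediated by top quarks,
and the treatment of their mass is one of the main theoretical uncertainties.
For an overview of the available corrections we refer to the
report~\cite{review}. At NNLO the double-real radiation is known numerically
for finite $m_t$~\cite{Grazzini}, but the two-loop $2\to3$ amplitudes for the
real-virtual corrections are not.

Analytic results for the real corrections exist as expansions in $1/m_t^2$. The
$n_h^3$ contribution, in which three closed top quark loops couple to Higgs
bosons, has been computed up to $1/m_t^8$~\cite{DHMS1,DHMS2}. The $n_h^2$
contribution has been computed up to $1/m_t^6$, and up to $1/m_t^8$ in the
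channels with quarks~\cite{DHMS3}. Their convergence has been judged from the
first few terms, and they are only valid for $\sqrt s\lesssim 2m_t$. Most of the
hadronic cross section comes from higher energies.

In this paper we remove this restriction for the complete NNLO real
corrections, including their poles in $\ep$. The result is
Eq.~(\ref{eq::main}) below. It needs no Feynman integral with $m_t$-dependent
thresholds and no information from other kinematic limits.

Several ingredients have been used before. Conformal mappings and Pad\'e
approximants have been applied to large-mass expansions of amplitudes in
Refs.~\cite{FT,CECK,GMR}, where their accuracy is assessed numerically.
Ref.~\cite{GMR} also points out that it is not adequate to apply them to the
cross section. The auxiliary mass flow method~\cite{AMF1,AMF2} introduces
complex masses on both sides of a cut and continues from infinite mass, using
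differential equations for the mass-dependent master integrals. A Richardson
extrapolation in the top quark width has been used at NLO in Ref.~\cite{Baglio}.
Our continuation formula is of Carleman's type~\cite{Aizenberg}. To our
knowledge, the reconstruction from the expansion coefficients alone and the
convergence proofs for the phase-space integrated corrections are new.

Our result is a convergence theorem. We do not compute further coefficients,
present no numerical study and do not estimate the constants in the error
bounds. The expansion depth needed in practice may be much larger than the one
available today. The three-loop virtual corrections are not covered.

\section{\label{sec::setup}Setup}

We consider $i(q_1)j(q_2)\to H(p_3)H(p_4)+\mbox{partons}$, with $n$ particles in
the final state, in $d=4-2\ep$ dimensions and at lowest order in the
electroweak couplings. We assume $m_H<m_t$, use units in which $s=1$ and write
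\begin{equation}
 x=\frac{m_H^2}{s}<\frac14\,,\qquad w_0=\frac{m_t^2}{s}\,.
\end{equation}
By $\sigma$ we denote any finite sum of phase-space integrated interferences of
two diagrams, each of which has at most two loops. This includes the NNLO
double-real and real-virtual corrections in all partonic channels and the
corresponding counterterm diagrams.

We replace $m_t^2$ by $w$ in the amplitude and by $w'$ in the conjugate
amplitude, also in the Yukawa couplings. This defines a function $\sigma(w,w')$,
and the physical result is $\sigma=\sigma(w_0-i0,w_0+i0)$. The large-mass
expansion~\cite{Smirnov} has the form
\begin{equation}
 \sigma(w,w')=\sum_{a,b=1}^{2}\;\sum_{j,k\ge j_0}
 \sigma^{ab}_{jk}\;w^{-j-a\ep}\,w'^{\,-k-b\ep}\,,
 \label{eq::lme}
\end{equation}
where $a$ and $b$ count the hard loops and $j_0$ is a fixed integer.
Refs.~\cite{DHMS1,DHMS2,DHMS3} give this series for $w=w'$. To obtain the
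individual $\sigma^{ab}_{jk}$ one only has to label the top quark loops by their
side of the cut. The phase-space integrals thus belong to the same families,
whose 16 two-loop and $17+57$ three-loop master integrals have been computed
there exactly in $x$. For the 17 real-virtual three-loop integrals one now needs
the imaginary parts as well.

The label carries essential information. For example,
$\sqrt{w-1/4}\,\sqrt{w'-1/4}$ and $(w+w')/2-1/4$ have the same expansion for
$w=w'$, but their physical values have opposite signs if $s>4m_t^2$. No
summation method for the series in one variable can reproduce both.

We now state the result. For $\gamma>0$ and large $N$ we define
\begin{equation}
 w_*=w_0(1-i\gamma)\,,\qquad w(v)=(1+e^{-v})\ln N\,,\qquad
 v_*=i\pi-\ln\Big(1-\frac{w_*}{\ln N}\Big)\,,
\end{equation}
so that $w(v_*)=w_*$, and the process-independent weights
\begin{equation}
 W_N(\alpha,\gamma)=\int_{i\pi/2-\infty}^{i\pi/2+\infty}\frac{\dd v}{2\pi i}\,
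 \frac{e^{iN(v-v_*)-(v-v_*)^2}}{v-v_*}\;w(v)^{-\alpha}\,,\qquad
 \overline W_N(\alpha,\gamma)=W_N(\alpha^*,\gamma)^*\,.
 \label{eq::W}
\end{equation}
They replace the powers of the mass in the truncated expansion,
\begin{equation}
 S_N(\gamma)=\sum_{a,b}\;\sum_{j+k\le N}\sigma^{ab}_{jk}\;
 W_N(j+a\ep,\gamma)\,\overline W_N(k+b\ep,\gamma)\,.
 \label{eq::SN}
\end{equation}
For an integer $M$, let ${\cal A}_M$ be the list of all exponents
$\alpha=\alpha_0+\alpha_1\ep$ for which $M!\,\alpha_0$ and $M!\,\alpha_1$ are
integers, $|\alpha_0|,|\alpha_1|\le M$ and $(\alpha_0,\alpha_1)\neq(0,0)$, each
repeated $M$ times. Let ${\sf T}$ be the operator which replaces $\gamma$ by
$2\gamma$. We will prove that for every $s>4m_H^2$ and every sufficiently large
$M$
\begin{equation}
 \boxed{\;\sigma=\prod_{\alpha\in{\cal A}_M}
 \frac{1-2^{-\alpha}\,{\sf T}}{1-2^{-\alpha}}\;S_N(\gamma)\bigg|_{\gamma=\gamma_N}
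 +{\cal O}\big(\gamma_N^M\big)\,,\qquad \gamma_N=\frac{\ln^3N}{N}\;}
 \label{eq::main}
\end{equation}
as $N\to\infty$.

For the $n_h^3$ contribution the formula simplifies. We show in
Section~\ref{sec::nh3} that the integrals in Eq.~(\ref{eq::W}) can be replaced by
finite sums. Moreover, except for at most six values of $s$,
Eq.~(\ref{eq::main}) then holds for every $M\ge1$ with the short list
\begin{equation}
 {\cal A}_M=\big\{\,m,\;\;m+1-2\ep,\;\;m+\tfrac32-3\ep\;:\;m=1,\dots,M\,\big\}\,.
 \label{eq::short}
\end{equation}

All estimates refer to fixed $s$, $m_H$ and $m_t$, and are uniform for $\ep$ on a
sufficiently small circle around zero. The quantities involved are meromorphic in
$\ep$ and have no pole inside this circle other than $\ep=0$. By Cauchy's formula
the estimates therefore hold for every coefficient of the $\ep$ expansion. The
symbols $C$ and $p$ denote constants which may change from line to line.

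\section{\label{sec::ae}Asymptotic expansion and its convergence}

\subsection{Parametric representation}

We use the independent scalar products of the external momenta as phase-space
variables~\cite{Baikov}. They range over a compact set ${\cal K}$ which is defined
by polynomial inequalities. Up to a meromorphic function of $\ep$ the measure is
$G^{1-n/2-\ep}$, where $G$ is the Gram determinant of the transverse momenta of
$n-1$ final-state particles. If $I$ and $J$ are complementary subsets of the final
state, we have in light-cone components
\begin{equation}
 (q_1-p_I)^2=-p_J^+p_I^- -p_{I\perp}^2\le0\,,
 \label{eq::t}
\end{equation}
and similarly for $q_2$. For $G>0$ no proper subset has vanishing transverse
momentum and no two partons are collinear. Thus the tree-level denominators $D_i$
vanish on ${\cal K}$ only where $G$ does. By the \L{}ojasiewicz
inequality~\cite{BM}, $G^{1-n/2-\ep}/\prod_iD_i$ is bounded if $\Re\ep$ is
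sufficiently negative.

For a chain of propagators with momenta $l+y_i$ and Feynman parameters
$\xi_i\ge0$, $\sum_i\xi_i=1$, we define
\begin{equation}
 \Lambda=\sum_{i<j}\xi_i\xi_j\,(y_i-y_j)^2\,.
 \label{eq::Lambda}
\end{equation}
A one-loop top quark subdiagram with $r$ propagators (a ``building
block''~\cite{DHMS2}) is a sum of terms
\begin{equation}
 \Gamma(k+\ep)\int\dd\xi\;P\,(w-\Lambda)^{-k-\ep}\,,\qquad k\le r-2\,.
 \label{eq::block}
\end{equation}
Here and below $P$ is a polynomial in the parameters, the momenta, $\ep$ and the
squared mass. For a massless loop $w$ is replaced by $-i0$, and scaleless terms are
dropped.

The only other one-particle irreducible subdiagram which can occur has two loops.
It consists of two top quark chains and one massless chain. Let $X_1$, $X_2$ and
$X_3$ be the sums of their Feynman parameters, and $\Lambda_1$, $\Lambda_2$ and
$\Lambda_3$ their polynomials~(\ref{eq::Lambda}). Combining the propagators of each
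chain leaves a sunrise integral. Its external momentum $\bar q$ is linear in the
$\xi_i$ and in the external momenta. We obtain terms of the form
\begin{equation}
 \Gamma(k+2\ep)\int P\,U^{\ep-m}\,\big[w(X_1+X_2)-Q\big]^{-k-2\ep}\,,\qquad
 Q=\sum_{c=1}^3X_c\Lambda_c+\frac{X_1X_2X_3}{U}\,\bar q^{\,2}\,,
 \label{eq::2l}
\end{equation}
with $U=X_1X_2+X_1X_3+X_2X_3$ and integers $k$ and $m$. We split the integral into
six sectors, in which the $X_c$ equal $1$, $\tau$ and $\tau t$ in some order, with
$\tau,t\in[0,1]$. In each of them
\begin{equation}
 U=\tau\,(1+t+\tau t)\,,\qquad \frac{X_1X_2X_3}{U}=\frac{\tau t}{1+t+\tau t}\,.
\end{equation}
Hence $Q$ is analytic, and ultraviolet subdivergences only arise from a factor
$\tau^{\beta-1}$ with $\beta-\ep\in\mathbb Z$. As usual, this factor is defined by
analytic continuation in its exponent, that is, by integration by parts in $\tau$.

We now choose a large integer $\kappa$ and consider the strip
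\begin{equation}
 -\kappa-1<\Re\ep<-\kappa\,.
 \label{eq::strip}
\end{equation}
After $\kappa+{\cal O}(1)$ integrations by parts the exponent of $\tau$ has a
positive real part. The exponent of the square bracket in Eq.~(\ref{eq::2l}) starts
with real part $2\kappa+{\cal O}(1)$ and so still has real part
$\kappa+{\cal O}(1)$. After clearing denominators, $\sigma(w,w')$ is a finite sum of
integrals
\begin{equation}
 c(\ep)\int_\Omega P\;\prod_i|g_i|^{b_i\ep+c_i}\;
 \prod_h\big(w_hA_h-Q_h\big)^{-k_h-\ell_h\ep}\,,\qquad w_h\in\{w,w'\}\,.
 \label{eq::Z}
\end{equation}
Here $c$ is meromorphic and $\Omega$ is the product of ${\cal K}$ and of simplices.
The $g_i$, $A_h\ge0$ and $Q_h$ are real polynomials, $b_i$, $2c_i$ and $k_h$ are
integers, and $\ell_h\in\{1,2\}$. Massless loops have $A_h=0$ and keep their $i0$.
In the strip~(\ref{eq::strip}) the integrand and its first derivatives in $w$ and
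$w'$ are bounded on $\Omega$, for $\Im w\le0\le\Im w'$ including the real axes. The
dimensionally regularized cross section is the continuation in $\ep$ from this
strip.

\subsection{Analyticity in the masses}

We use Hironaka's theorem in the form given in Ref.~\cite{Atiyah}. For finitely many
non-zero real polynomials there is a proper analytic change of variables, which is a
diffeomorphism away from their zeros, with the following property. In local
coordinates $u_i$, each polynomial and the Jacobian is a monomial times a
non-vanishing analytic function. If $f$, $g$ and $f-g$ all have this form, one of $f$
and $g$ divides the other (Lemma~4.7 of Ref.~\cite{BM}).

We apply this to the $g_i$, to the polynomials which define $\Omega$, and to $A_h$,
$Q_h$ and $A_h-Q_h$. In each orthant of a chart, $w_hA_h-Q_h$ is then the modulus of a
monomial times $w_h\hat A-\hat Q$. The functions $\hat A\ge0$ and $\hat Q$ are analytic
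and have no common zero. From $|w\hat A-\hat Q|\ge|\Im w|\hat A$ and
$|\hat Q|\le|w\hat A-\hat Q|+|w|\hat A$ we get
\begin{equation}
 |w\hat A-\hat Q|\ge\frac{\hat A+|\hat Q|}{4B(w)}\,,\qquad
 B(w)=\frac{1+|w|^2}{|\Im w|}\,.
 \label{eq::low}
\end{equation}
With a partition of unity, Eq.~(\ref{eq::Z}) becomes a finite sum of integrals
\begin{equation}
 \int_{u_i\ge0}\dd u\;\prod_iu_i^{\,b_i'\ep+c_i'-1}\;\varphi(u)\,,
 \label{eq::mono}
\end{equation}
where $\varphi$ is smooth and has compact support. If $b_i'=0$, then $c_i'>0$, because
the integrand in the original variables is bounded in the strip~(\ref{eq::strip}).
Repeated use of
$\int_0^\infty\dd u\,u^{\alpha-1}\varphi=-\alpha^{-1}\int_0^\infty\dd u\,u^{\alpha}\varphi'$
therefore continues Eq.~(\ref{eq::mono}) meromorphically to all $\ep$. For $\ep$ in a
compact set a fixed number of derivatives of $\varphi$ is sufficient. By
Eq.~(\ref{eq::low}) these derivatives are bounded by powers of $B(w)$ and $B(w')$. We
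conclude that
\begin{equation}
 \sigma(w,w')\ \mbox{ is holomorphic for }\Im w<0<\Im w'\,,\qquad
 |\sigma(w,w')|\le C\,[B(w)B(w')]^p\,.
 \label{eq::A}
\end{equation}

The same argument gives a second statement. Take an integral~(\ref{eq::Z}) which does
not depend on $w$ and $w'$, and multiply its integrand by a smooth function $f$. The
continued integral is then bounded by a constant times the maximum on $\Omega$ of a
fixed number of derivatives of $f$. In particular, if $f$ is a power series in further
variables which converges on $\Omega$ together with its derivatives, we may integrate
term by term. We call such a mass-independent integrand a \emph{fixed weight}.

\subsection{Convergence for large masses}

Next we show that the series~(\ref{eq::lme}) converges. We start with real, large $w$
and with $\ep$ in the strip. In Eq.~(\ref{eq::block}), and in the sectors of
Eq.~(\ref{eq::2l}) where $X_1=1$ or $X_2=1$, the coefficient of $w$ is at least one and
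the remaining term is bounded. There the binomial series in $1/w$ converges uniformly,
together with all derivatives.

In the two sectors with $X_3=1$ we have $X_1+X_2=\tau(1+t)$ and $Q=\Lambda_3+\tau V$,
where $V$ is holomorphic in $\tau$ near $[0,1]$. Apart from powers of $w$, the $\tau$
integral is
\begin{equation}
 {\cal I}=\int_0^1\dd\tau\;\tau^{\beta-1}\phi(\tau)\,
 \big[\tau(1+t-V/w)+\mu\big]^{-\nu}\,,\qquad \mu=-\frac{\Lambda_3}{w}-i0\,,
\end{equation}
where $\phi$ is holomorphic near $[0,1]$, $\beta-\ep\in\mathbb Z$ and
$\nu-2\ep\in\mathbb Z$. We split it at a small fixed $\tau_1$. For $\tau>\tau_1$ we can
again use the binomial series.

For $\tau<\tau_1$ we substitute $\tau'=\tau(1+t-V/w)$. For large $|w|$ this map is
biholomorphic in a fixed disc around $\tau=0$, and it depends holomorphically on $1/w$
and on the other variables. The integrand becomes
$\tau'^{\,\beta-1}(\tau'+\mu)^{-\nu}\sum_{m\ge0}\phi_m\tau'^{\,m}$, with coefficients
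$\phi_m$ which are holomorphic in $1/w$ and in the other variables. The new upper limit
is $\tau_0=\tau_1(1+t)+{\cal O}(1/w)$. We choose $\tau_1$ so small that the sum over $m$
converges for $|\tau'|\le4\tau_1$. For $|\mu|<\tau_0$ we write the integral as the
difference of the integrals over $(0,\infty)$ and $(\tau_0,\infty)$ and obtain
\begin{align}
 \int_0^{\tau_0}\dd\tau'\,\frac{\tau'^{\,\beta+m-1}}{(\tau'+\mu)^{\nu}}
 ={}&\frac{\Gamma(\beta+m)\Gamma(\nu-\beta-m)}{\Gamma(\nu)}\,\mu^{\beta+m-\nu}
 \nonumber\\
 &+\sum_{l\ge0}\binom{-\nu}{l}\frac{\mu^l\,\tau_0^{\beta+m-\nu-l}}{\beta+m-\nu-l}\,.
\end{align}
This identity holds first where both integrals converge, and then by continuation in
$\beta$. Since $\beta-\nu$ is an integer minus $\ep$, the denominators stay away from
zero for non-integer $\ep$. By the reflection formula, the product of $\Gamma$ functions
grows at most like a power of $m$. The sums over $m$ and $l$ thus converge uniformly,
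and
\begin{equation}
 {\cal I}=f_{\rm hard}(1/w)+w^{\nu-\beta}\,(-\Lambda_3-i0)^{\beta-\nu}\,
 f_{\rm soft}(1/w)\,.
 \label{eq::hs}
\end{equation}
Both functions are holomorphic in a disc around $1/w=0$, whose radius does not depend on
$\ep$, and they are analytic in the remaining integration variables. Together with the
prefactor $w^{-\nu}$, the two terms carry the factors $w^{-2\ep}$ and $w^{-\ep}$.

The factor $(-\Lambda_3-i0)^{\beta-\nu}$ does not depend on $w$, and we include it in the
fixed weight. The same steps apply to the conjugate amplitude. Therefore $\sigma(w,w')$
is a finite sum of powers of $w$ and $w'$, each multiplied by the integral of a fixed
weight times a convergent power series in $1/w$ and $1/w'$. Integrating term by term, we
find a finite $R$ such that
\begin{equation}
 \mbox{Eq.~(\ref{eq::lme}) converges for }|w|,|w'|>R\,,\qquad
 |\sigma^{ab}_{jk}|\le C\,R^{\,j+k}\,.
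 \label{eq::B}
\end{equation}
In the strip, both sides of Eq.~(\ref{eq::lme}) are holomorphic for large $w$ and $w'$
in their half-planes and continuous up to the positive real axes, where they agree.
Hence they agree for complex masses, and by continuation for all $\ep$. An expansion of
an amplitude in the powers $w^{-j-a\ep}$ is unique, so the coefficients are those of the
standard large-mass expansion. The first term of Eq.~(\ref{eq::hs}) gives the two-loop
tadpoles, and the second a building block inserted into a massless loop.

\section{\label{sec::cont}Continuation to the physical top quark mass}

We prove Eq.~(\ref{eq::main}) in two steps. First we show that $S_N(\gamma)$
approximates $S(\gamma)=\sigma(w_*,\overline{w_*})$, which is the cross section for a
top quark of width $\gamma m_t$. Then we take the limit $\gamma\to0$.

\subsection{Complex mass}

The function $w(v)$ maps the strip $0<\Im v<\pi$ onto the lower half-plane. Let $\gamma$
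lie between $\gamma_N$ and a fixed multiple of $\gamma_N$. Then $\Re v_*$ is bounded and
$\Im v_*=\pi-\vartheta$, where
\begin{equation}
 \vartheta=\arctan\frac{\gamma w_0}{\ln N-w_0}\to0\,,\qquad
 \vartheta\ge\frac{\ln^2N}{CN}\,.
\end{equation}
Let ${\sf W}f$ be the integral in Eq.~(\ref{eq::W}) with $w^{-\alpha}$ replaced by a
function $f(w)$. If $f$ is holomorphic in the lower half-plane and $|f|\le B^p$, we can
shift the contour to $\Im v=\pi-\vartheta/2$. This gives
\begin{equation}
 {\sf W}f=f(w_*)+{\sf E}f\,,
\end{equation}
where ${\sf E}f$ is the integral along the new line. On this line we have
$|e^{iN(v-v_*)}|=e^{-N\vartheta/2}$, $|v-v_*|\ge\vartheta/2$ and
$B(w)\le Ce^{3|\Re v|}\ln N/\vartheta$. The Gaussian factor makes the integral
converge, so
\begin{equation}
 |{\sf E}f|\le C\,(\ln N/\vartheta)^{p+1}\,e^{-N\vartheta/2}\,.
\end{equation}
This decreases faster than any power of $1/N$. We apply the formula in $w$, and its
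mirror image in $w'$. Because of Eq.~(\ref{eq::A}), the difference
$({\sf W}\otimes\overline{\sf W})\sigma-S(\gamma)$ decreases faster than any power as
well.

On the original contours $|w|$ and $|w'|$ are at least $\ln N$. By Eq.~(\ref{eq::B}), the
terms with $j+k>N$ sum to at most $C|ww'|^pN(R/\ln N)^N$ there. Each of the two kernels is
bounded by $Ce^{\pi N/2}$ times a Gaussian. Dropping these terms thus changes
$({\sf W}\otimes\overline{\sf W})\sigma$ by at most $CN^p(e^\pi R/\ln N)^N$. What remains
is $S_N(\gamma)$, and therefore
\begin{equation}
 S_N(\gamma)-S(\gamma)={\cal O}(N^{-L})\qquad\mbox{for every }L\,.
 \label{eq::SNS}
\end{equation}

\subsection{Vanishing width}

Let $\chi$ be a smooth function which equals one near $\gamma=0$ and vanishes for
$\gamma\ge1$. We consider the Mellin transform
\begin{equation}
 \tilde S(\omega)=\int_0^1\dd\gamma\;\gamma^{\omega-1}\chi(\gamma)\,S(\gamma)\,.
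\end{equation}
By Eq.~(\ref{eq::A}) it exists for large $\Re\omega$ and is meromorphic in $\ep$. For
$\ep$ in the strip~(\ref{eq::strip}) we insert Eq.~(\ref{eq::Z}) and treat $\gamma$ as one
more integration variable. The mass-dependent factors are powers of
$Y_h\mp i\gamma w_0A_h$ with $Y_h=w_0A_h-Q_h$.

We now apply Hironaka's theorem to $\gamma$, $Y_h$, $\gamma A_h$, $Y_h-\gamma A_h$, the
$g_i$ and the polynomials which define the domain. One of $Y_h$ and $\gamma A_h$ then
divides the other. Hence $Y_h\mp i\gamma w_0A_h$ is a monomial times a non-vanishing
function, and the ratio
\begin{equation}
 \frac{\gamma A_h}{Y_h\mp i\gamma w_0A_h}
 \label{eq::ratio}
\end{equation}
is smooth. We obtain integrals of the form~(\ref{eq::mono}) with exponents
$n_i\omega+b_i'\ep+c_i'-1$, where the $n_i$ are non-negative integers. Integration by
parts continues $\tilde S$ to all $\omega$ and $\ep$. Its poles in $\omega$ have bounded
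order and lie at
\begin{equation}
 -\omega=\frac{c_i'+m+b_i'\ep}{n_i}\,,\qquad m=0,1,2,\dots,\qquad n_i>0\,.
 \label{eq::poles}
\end{equation}

In a vertical strip of the $\omega$ plane, $\tilde S$ grows at most like a power of
$|\Im\omega|$. This power is fixed by the number of integrations by parts. Applying
$(\gamma\partial_\gamma)^L$ to $\chi S$ multiplies $\tilde S$ by $(-\omega)^L$. On the
other hand, since the ratios~(\ref{eq::ratio}) are smooth, it only changes the function
$\varphi$ and not the exponents. The same growth bound therefore holds for
$\omega^L\tilde S$ with any $L$, so $\tilde S$ decreases faster than any power of
$|\Im\omega|$.

We can thus invert the Mellin transform and shift the contour to the left. This yields the
asymptotic expansion
\begin{equation}
 S(\gamma)\sim\sigma+\sum_{\alpha\neq0}\;\sum_{q<q_0}c_{\alpha q}(\ep)\,
 \gamma^{\alpha}\ln^q\gamma\,,
 \label{eq::C}
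\end{equation}
where $\alpha=\alpha_0+\alpha_1\ep$ runs over the values~(\ref{eq::poles}). It is uniform on
a small circle in $\ep$, since there distinct poles neither collide nor meet the shifted
contour.

It remains to justify the first term. In the strip~(\ref{eq::strip}) we have
$S(\gamma)=\sigma+{\cal O}(\gamma)$, so the principal part of $\tilde S$ at $\omega=0$ is
$\sigma/\omega$. The coefficients of this principal part are meromorphic in $\ep$, so this
is true for all $\ep$. In particular, no logarithm accompanies $\gamma^0$.

The numbers $\alpha_0$ are bounded from below and have a common denominator, and $\alpha_1$
takes finitely many rational values. For large $M$, the list ${\cal A}_M$ hence contains
every non-zero exponent with $\alpha_0\le M$ at least $q_0$ times. The operator
$(1-2^{-\alpha}{\sf T})^{q_0}$ annihilates $\gamma^\alpha\ln^q\gamma$ for $q<q_0$, and the
product in Eq.~(\ref{eq::main}) leaves constants unchanged. Applied to $S(\gamma)$, this
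product therefore gives $\sigma+{\cal O}(\gamma^M)$. It is a finite linear combination of
powers of ${\sf T}$ with $N$-independent coefficients, so by Eq.~(\ref{eq::SNS}) we may
replace $S$ by $S_N$. This proves Eq.~(\ref{eq::main}).

\section{\label{sec::nh3}$n_h^3$ contribution}

The $n_h^3$ real corrections of Refs.~\cite{DHMS1,DHMS2} are the interference of $2\to3$
diagrams with one building block and diagrams with two building blocks. There are no other
loops. This allows us to determine $R$ and the exponents explicitly.

\subsection{Radius of convergence and polynomial weights}

Consider a building block in a tree of building blocks, with any number of final-state
particles. Its legs divide the external particles into disjoint subsets. The $y_i$ are
therefore vertices of a closed polygon whose sides are the external momenta. With
$\bar y=\sum_i\xi_iy_i$, Eq.~(\ref{eq::Lambda}) becomes
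\begin{equation}
 \Lambda=\sum_i\xi_i\,(y_i^0-\bar y^0)^2-\sum_i\xi_i\,(\vec y_i-\vec{\bar y})^2\,,
\end{equation}
which is a difference of two variances.

In the centre-of-mass frame, any two $y_i^0$ differ by at most $\sqrt s$. The first variance
is thus at most $s/4$. The spatial polygon has length at most $2\sqrt s$. Choose two points
which cut it into halves of equal length. The distances from any point of the polygon to
these two points add up to at most $\sqrt s$, so the polygon lies within $\sqrt s/2$ of their
midpoint. The second variance is thus also at most $s/4$. In our units this gives
\begin{equation}
 |\Lambda|\le\tfrac14\,.
\end{equation}
The binomial series of Eq.~(\ref{eq::block}), and hence Eq.~(\ref{eq::lme}), converges for
$|w|,|w'|>1/4$. For $w=w'$ this proves that the ordinary large-$m_t$ expansions of the
$n_h^3$ and of the double-real corrections converge for all $s<4m_t^2$. This includes the
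$q\bar q$ channel, where the first terms show no sign of convergence~\cite{DHMS1}.

The bound also permits a conformal mapping in the spirit of Ref.~\cite{FT}. We put
$w=(\zeta+1/\zeta)/8$ with $|\zeta|<1$, and similarly for $w'$. Then
\begin{equation}
 1-\frac{\Lambda}{w}=\frac{1-8\Lambda\zeta+\zeta^2}{1+\zeta^2}\,,\qquad
 |1-8\Lambda\zeta+\zeta^2|\ge(1-|\zeta|)^2\,.
\end{equation}
The amplitudes start at order $m_t^0$, so $j,k\ge0$. For fixed $a$ and $b$, the coefficient
of $w^{-a\ep}w'^{\,-b\ep}$ is holomorphic for $|\zeta|,|\zeta'|<1$. It is bounded by
$C[(1-|\zeta|)(1-|\zeta'|)]^{-p}$, so its Taylor coefficients grow at most like a power.
Truncating its Taylor series after $\zeta^N$ and $\zeta'^N$ amounts to using
Eq.~(\ref{eq::SN}) with the sum over $j,k\le N$ and with the weights
\begin{equation}
 W_N(j+a\ep,\gamma)=w_*^{-a\ep}\,(8\zeta_*)^j\sum_{0\le l\le(N-j)/2}
 \binom{-j}{l}\,\zeta_*^{2l}\,,
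 \label{eq::Wpol}
\end{equation}
where $\zeta_*$ corresponds to $w_*$. From $|\Im w_*|\le(|\zeta_*|^{-1}-|\zeta_*|)/8$ we get
$|\zeta_*|\le1/(1+4\gamma w_0)$. The truncation error is therefore at most
$C(N/\gamma)^p(1+4\gamma w_0)^{-N}$, and Eq.~(\ref{eq::SNS}) also holds with the
weights~(\ref{eq::Wpol}).

\subsection{Thresholds of the building blocks}

To derive Eq.~(\ref{eq::short}) we assume $s\neq4m_t^2$ and first solve the Landau equations
in the physical region, following the idea of Ref.~\cite{CN}. With $k_i=y_i-\bar y$ we have
$\Lambda=\sum_i\xi_ik_i^2$ and $\sum_i\xi_ik_i=0$. Moving weight from $\xi_j$ to $\xi_i$
changes $\Lambda$ at the rate $k_i^2-k_j^2$. We call a point $\xi$ critical if $\Lambda=w_0$
and $\Lambda$ is stationary within the open face of the simplex which contains $\xi$. At
such a point all lines with $\xi_i>0$ are on shell, $k_i^2=w_0$, and both signs of $k_i^0$
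occur.

Two on-shell lines with opposite signs satisfy $(y_i-y_j)^2\ge4w_0$. By Eq.~(\ref{eq::t})
and $m_H<m_t$, they are joined by an arc of the loop which carries at least two outgoing
particles and no incoming one. Two on-shell lines with equal signs satisfy
$(y_j-y_l)^2\le0$, with equality only for $y_j=y_l$.

Suppose that two different on-shell lines $j$ and $l$ have the same sign, and let $i$ have
the opposite one. Since $y_j-y_i$ and $y_l-y_i$ have the same time orientation, the two arcs
leave $i$ in the same direction, and one contains the other. Then $\pm(y_j-y_l)$ is a sum of
outgoing momenta and has a non-negative square, so it vanishes. This requires that the parton
momentum $p_5$ is zero and that the longer arc carries the whole final state. The same
argument shows that all on-shell $k_i$ of equal sign coincide. Now $\sum_i\xi_ik_i=0$ gives
$k_j=-k_i$, that is $s=4m_t^2$, which we have excluded.

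At a critical point exactly two lines $i$ and $j$ are therefore on shell. They have
$\xi_i=\xi_j=1/2$, and one of the quantities
\begin{equation}
 Y_e=w_0-\frac{s_e}{4}\,,\qquad s_e\in\{s_{34},s_{35},s_{45}\}\,,\qquad
 s_{uv}=(p_u+p_v)^2\,,
\end{equation}
vanishes. The derivative of $\Lambda$ with respect to each of the other $r-2$ parameters is
non-zero.

We now insert into Eq.~(\ref{eq::block}) the representation
\begin{equation}
 (w_*-\Lambda)^{-\nu}=\frac{e^{i\pi\nu/2}}{\Gamma(\nu)}\int_0^\infty\dd\lambda\;
 \lambda^{\nu-1}e^{-i\lambda(w_*-\Lambda)}\,,\qquad \nu=k+\ep\,,
\end{equation}
and localize the $\xi$ integral by a partition of unity. The region $\lambda<1$, continued
in $\nu$, gives a smooth contribution, and so do regions where $\Lambda\neq w_0$. Near a
non-critical point with $\Lambda=w_0$ we integrate by parts along its face. There are no
boundary terms, and the $\xi$ integral decreases faster than any power of $\lambda$. This
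contribution is smooth, too.

Near a critical point we integrate by parts repeatedly in the $r-2$ transverse parameters.
This leaves boundary terms on the edge $\xi_i+\xi_j=1$, of order $\lambda^{2-r}$ or smaller.
On the edge we have $w_0-\Lambda=Y_e+s_e(\xi_i-1/2)^2$, and the remaining integral is
Gaussian. The $\xi$ integral thus equals $e^{-i\lambda(Y_e-i\gamma w_0)}\lambda^{3/2-r}$
times an asymptotic series in $1/\lambda$ with smooth coefficients. Each derivative of the
remainder with respect to the kinematics or $\gamma$ costs at most one power of $\lambda$.

Up to smooth terms, the $\lambda$ integration produces the powers $r-k-3/2-\ep+m$,
$m=0,1,\dots$, of $Y_e-i\gamma w_0$. Since $k\le r-2$, every building block can be written as
\begin{equation}
 J_0+\sum_e\,(Y_e-i\gamma w_0)^{1/2-\ep}\,J_e\,.
 \label{eq::J}
\end{equation}
Here $J_0$ and $J_e$ have as many continuous derivatives as we wish, in the scalar products
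and in $\gamma\ge0$. In the following ``smooth'' is meant in this sense.

\subsection{Phase-space integration}

We set $z=s_{34}$, $s_{35}=x+(1-z)(1-c)/2$ and $g=1-4x/z-c^2$. Let
$\eta=(1-\cos\theta_5)/2$, where $\theta_5$ is the angle between $\vec p_5$ and $\vec q_1$,
and let $\psi$ be the azimuthal angle of $\vec p_3$ around $\vec p_5$. Factorizing the phase
space into two two-particle phase spaces gives the measure
\begin{equation}
 z^{-\ep}(1-z)^{1-2\ep}\,g^{-\ep}\,[\eta(1-\eta)]^{-\ep}\,(\sin\psi)^{-2\ep}\;
 \dd z\,\dd c\,\dd\eta\,\dd\psi\,,
\end{equation}
with $g\ge0$, $4x\le z\le1$, $0\le\eta\le1$ and $0\le\psi\le\pi$. The only tree-level
denominators which can vanish are $(q_1-p_5)^2=-(1-z)\eta$ and
$(q_2-p_5)^2=-(1-z)(1-\eta)$.

All scalar products are smooth functions of $z$, $c$, $\eta$ and
$\sqrt{\eta(1-\eta)g}\,\cos\psi$. The $\psi$ integral keeps only the even part in the last
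variable, so it turns smooth functions of the scalar products into smooth functions of $z$,
$c$ and $\eta$. The $Y_e$ depend only on the Dalitz variables $z$ and $c$. The $\eta$
integral, which contains the collinear poles, hence acts only on the smooth factors of
Eq.~(\ref{eq::J}), and its result is smooth. Near the soft limit $z=1$ none of the $Y_e$
vanishes, so this region gives a smooth function of $\gamma$.

Elsewhere the boundary $g=0$ of the Dalitz region is a smooth curve, and the $Y_e=0$ are
three straight lines in the $(s_{34},s_{35})$ plane. On the boundary we have
$s_{34}(s_{35}-m_H^2)(s_{45}-m_H^2)=m_H^2(s-s_{34})^2$. We exclude the energies for which a
line is tangent to the boundary, two lines meet on the boundary, or all three lines meet.
Together with the top quark threshold, and with $s$ restored, these are
\begin{gather}
 s=4m_t^2\,,\quad s=(2m_t+m_H)^2\,,\quad s=8m_t^2+2m_H^2\,,\quad s=12m_t^2-2m_H^2\,,
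 \nonumber\\
 4m_t^2\,(4m_t^2-m_H^2)\,(s+m_H^2-8m_t^2)=m_H^2\,(s-4m_t^2)^2\,,
\end{gather}
where the last equation has two solutions. At these six energies Eq.~(\ref{eq::main}) remains
valid with the general list ${\cal A}_M$.

For all other $s$ we localize the remaining two integrations. Near a point on a single line we
use $Y_e$ as one coordinate. At the boundary we use $g$ as the other. Integrating over the
second coordinate gives a smooth function of $Y_e$ and $\gamma$.

Near a crossing of two lines we use the two $Y_e$ as coordinates. The amplitude with one
building block supplies at most one singular factor. Thus one of the coordinates appears with
only one sign of $i\gamma$. Integration by parts shows that the integral over this coordinate
is smooth for $\gamma\ge0$.

In all cases we are left with integrals
\begin{equation}
 \int\dd Y\;f(Y,\gamma)\,(Y-i\gamma w_0)^{\alpha}\,(Y+i\gamma w_0)^{\alpha'}\,,
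\end{equation}
where $f$ is smooth and has compact support. If $\alpha=0$ or $\alpha'=0$, the result is again
smooth. Otherwise $\alpha+\alpha'$ equals $1-2\ep$ or $3/2-3\ep$, which is not an integer for
small $\ep\neq0$.

We expand $f$ around $Y=\gamma=0$. By scaling, the analytically continued integral of a term
$Y^m$ over the whole real line is proportional to $\gamma^{\alpha+\alpha'+1+m}$. It differs
from the integral with a smooth cutoff by a function which is analytic in $\gamma$. The Taylor
remainder gives a function with as many derivatives as we wish, if we expand far enough.
Eq.~(\ref{eq::C}) therefore takes the form
\begin{equation}
 S(\gamma)\sim\sigma+\sum_{m\ge1}\Big(a_m\,\gamma^m+b_m\,\gamma^{m+1-2\ep}
 +c_m\,\gamma^{m+3/2-3\ep}\Big)\,.
\end{equation}
The list~(\ref{eq::short}) removes all terms with $m\le M$. This proves that
Eq.~(\ref{eq::main}), with this list and the weights~(\ref{eq::Wpol}), converges to the
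$n_h^3$ real corrections with exact top quark mass dependence, both below and above the top
quark threshold.

\begin{thebibliography}{99}

\bibitem{review}
Ajjath~A~H {\it et al.}, {\it Higgs boson pair production via gluon fusion: higher-order
corrections and theoretical uncertainties}, arXiv:2609.04868.

\bibitem{Grazzini}
M.~Grazzini {\it et al.}, JHEP {\bf 05} (2018) 059 [arXiv:1803.02463].

\bibitem{DHMS1}
J.~Davies, F.~Herren, G.~Mishima and M.~Steinhauser, {\it Real-virtual corrections to Higgs
boson pair production at NNLO: three closed top quark loops}, arXiv:1904.11998.

\bibitem{DHMS2}
J.~Davies, F.~Herren, G.~Mishima and M.~Steinhauser, {\it NNLO real corrections to
$gg\to HH$ in the large-$m_t$ limit}, arXiv:1912.01646.

\bibitem{DHMS3}
J.~Davies, F.~Herren, G.~Mishima and M.~Steinhauser, JHEP {\bf 01} (2022) 049
[arXiv:2110.03697].

\bibitem{FT}
J.~Fleischer and O.~V.~Tarasov, Z.\ Phys.\ C {\bf 64} (1994) 413.

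\bibitem{CECK}
J.~M.~Campbell, R.~K.~Ellis, M.~Czakon and S.~Kirchner, {\it Two loop correction to
interference in $gg\to ZZ$}, arXiv:1605.01380.

\bibitem{GMR}
R.~Gr\"ober, A.~Maier and T.~Rauh, JHEP {\bf 03} (2018) 020 [arXiv:1709.07799].

\bibitem{AMF1}
X.~Liu, Y.-Q.~Ma and C.-Y.~Wang, {\it A systematic and efficient method to compute
multi-loop master integrals}, arXiv:1711.09572.

\bibitem{AMF2}
X.~Liu, Y.-Q.~Ma, W.~Tao and P.~Zhang, {\it Calculation of Feynman loop integration and
phase-space integration via auxiliary mass flow}, arXiv:2009.07987.

\bibitem{Baglio}
J.~Baglio, F.~Campanario, S.~Glaus, M.~M\"uhlleitner, M.~Spira and J.~Streicher,
Eur.\ Phys.\ J.\ C {\bf 79} (2019) 459 [arXiv:1811.05692].

\bibitem{Aizenberg}
L.~Aizenberg, {\it Carleman's Formulas in Complex Analysis}, Kluwer (1993).

\bibitem{Smirnov}
V.~A.~Smirnov, {\it Applied Asymptotic Expansions in Momenta and Masses}, Springer (2002).

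\bibitem{Baikov}
P.~A.~Baikov, Nucl.\ Instrum.\ Meth.\ A {\bf 389} (1997) 347.

\bibitem{BM}
E.~Bierstone and P.~D.~Milman, Publ.\ Math.\ IH\'ES {\bf 67} (1988) 5.

\bibitem{Atiyah}
M.~F.~Atiyah, Commun.\ Pure Appl.\ Math.\ {\bf 23} (1970) 145.

\bibitem{CN}
S.~Coleman and R.~E.~Norton, Nuovo Cim.\ {\bf 38} (1965) 438.

\end{thebibliography}

\end{document}
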